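\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\widetilde{\mathcal U}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\ch}{{\rm ch}}
\newcommand{\cht}{\widetilde{\rm ch}}
\newcommand{\Td}{{\rm Td}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title{A short proof of the uniqueness of equivariant\\
singular Bott-Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of S. Tang's theorem that
theories of equivariant singular Bott-Chern classes are classified by
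characteristic classes, and that exactly one of them is homogeneous.
One theory is written down from the graph of the differential of the
resolution, with no auxiliary choice. The difference of two theories
is then computed in ordinary cohomology. The argument applies to
compact Lie groups acting on compact K\"ahler manifolds.

\textbf{R\'esum\'e.} Nous donnons une d\'emonstration courte du
th\'eor\`eme de S. Tang selon lequel les th\'eories de classes de
Bott-Chern singuli\`eres \'equivariantes sont classifi\'ees par des
classes caract\'eristiques, une seule \'etant homog\`ene. Le graphe de
la diff\'erentielle de la r\'esolution fournit une th\'eorie sans choix
auxiliaire, et la diff\'erence de deux th\'eories se calcule en
cohomologie ordinaire.

\section{Introduction}
For a short exact sequence of hermitian vector bundles, the alternating
sum of the Chern character forms has a preferred $\ddc$-potential, the
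Bott-Chern secondary class. J.-M. Bismut, H. Gillet and C. Soul\'e
\cite{BGS1} showed that this class is determined by its differential
equation, its functoriality and its vanishing in the orthogonally split
case.

Singular Bott-Chern classes play the same role for resolutions. Let
$i:Y\to X$ be an equivariant closed immersion with hermitian normal
bundle $\ov N$, let $\ov\eta$ be a hermitian bundle on $Y$, and let
$\ov\xi.$ be a hermitian resolution of $i_*\eta$. For an element $g$ of
the group, one asks for a class of currents $T$ on the fixed locus
$X_g$ with three properties.

(i). (Differential equation)
$\ddc T=\sum_k(-1)^k\ch_g(\ov\xi_k)
-i_{g*}(\ch_g(\ov\eta)\Td_g^{-1}(\ov N))$.

(ii). (Functoriality) $T$ commutes with pull-backs transversal to $Y$.

(iii). (Normalization) $T$ ignores orthogonally split summands.

Such classes were constructed with superconnections in \cite{BGS3} and,
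equivariantly, by Bismut in \cite{Bi}. This time the three properties
admit many solutions. J. I. Burgos Gil and R. Li\c{t}canu \cite{BL}
classified them for the trivial group and singled out one by a
condition of homogeneity. S. Tang extended their results to projective
manifolds with an action of $\mu_n$
\cite[Theorems 6.1, 6.2, 8.3 and 8.6]{T}.

\begin{mainthm}
Integrating $T$ over the fibres of the Koszul construction gives a
bijection $T\mapsto C_T$ from theories of equivariant singular
Bott-Chern classes to characteristic classes of pairs $(\eta,N)$.
Exactly one theory is homogeneous.
\end{mainthm}

The precise statements are Theorems~\ref{class} and~\ref{unique} below.
Like the proofs in \cite{BL} and \cite{T}, ours uses the deformation to
the normal cone. It is shorter for the following reasons.

First, we separate existence from uniqueness. The earlier proofs
deform $\xi.$ to another resolution, glue a metric on it, and check
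that the outcome does not depend on the gluing. But existence requires
only Chern forms, not a resolution. We use the graphs of $\lambda v$,
where $v$ is the differential of $\xi.$ and $\lambda\in\PP^1$, with the
metric they inherit from $\ov\xi_k\oplus\ov\xi_{k-1}$. Nothing is
chosen, and equivariance is automatic.

Second, uniqueness concerns only the difference of two theories, which
is a cohomology class. Homotopy invariance therefore replaces the
anomaly formulas \cite[Propositions 5.7 and 5.8]{T}, and we never
multiply two singular currents.

Third, two auxiliary theorems become unnecessary. A count of degrees
replaces the uniqueness theorem for Euler-Green classes
\cite[Lemma 9.4]{BL}. One identity of Hodge theory replaces the
Poincar\'e lemma for currents with fixed wave front set
\cite[Theorem 4.5]{BL}. This last shortcut needs compact K\"ahler
manifolds. It covers the setting of \cite{T}, but not the non-compact
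manifolds allowed in \cite{BL}.

The graph construction is due to R. MacPherson \cite{BFM}, and it is
applied to closed immersions in \cite[Section 4]{BGS2}. Closures of
graphs also underlie the double transgression formulas of D. Cibotaru,
V. Grandjean and H. B. Lawson \cite{CGL}. Our cohomological argument
is modelled on the proof of the Riemann-Roch theorem for embeddings in
\cite{BFM}; for the related classification of theories of analytic
torsion, see \cite{BFL}. No result of \cite{BL} or \cite{T} is used
below. Bismut's current appears only in Corollary~\ref{bismut}, which
identifies it with the homogeneous theory. In the last section we read
off the concentration formula of \cite{T} from the construction.

\section{Equivariant characteristic forms and secondary classes}
Fix a compact Lie group $G$ and $g\in G$. An equivariant manifold is a
compact K\"ahler manifold, possibly disconnected, with a holomorphic
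$G$-action. One may instead take $G=\mu_n$ and all manifolds
projective, as in \cite{T}, since our constructions never leave that
category. Maps and bundles are holomorphic and equivariant, and metrics
are invariant, except in local computations. The action on $\PP^1$ is
trivial. We often omit pull-backs by projections from the notation.

Put $\ddc=\db\partial/2\pi i$. On $X_g$ a hermitian bundle $\ov E$ is
the orthogonal sum of the eigenbundles $\ov E_\zeta$ of $g$, with
curvatures $\Omega_\zeta$. Write $\ov E_g=\ov E_1$,
$\ov E_\bot=\bigoplus_{\zeta\ne1}\ov E_\zeta$ and
\[
\ch_g(\ov E)=\sum_\zeta\zeta\,\ch(\ov E_\zeta),\qquad
\Td_g(\ov E)=\Td(\ov E_g)\prod_{\zeta\neq1}
\det(1-\zeta^{-1}e^{\Omega_\zeta/2\pi i})^{-1}.
\]
For a graded bundle, $\ch_g$ denotes the alternating sum. The form
$\Td_g(\ov E)$ is invertible, and
\begin{equation}\label{BS}
\ch_g(\wedge^\bullet\ov E^\vee)
=c_{{\rm rk}E_g}(\ov E_g)\Td_g^{-1}(\ov E).
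\end{equation}

Let $\ov\varepsilon:0\to\ov E'\to\ov E\to\ov E''\to0$ be exact. The
ordinary Bott-Chern classes \cite[Section 1(f)]{BGS1} give a smooth
form $\cht_g(\ov\varepsilon)=\sum\zeta\,\cht(\ov\varepsilon_\zeta)$ on
$X_g$, defined modulo ${\rm Im}\,\partial+{\rm Im}\,\db$, with
\begin{equation}\label{BC}
\ddc\cht_g(\ov\varepsilon)=\ch_g(\ov E')-\ch_g(\ov E)+\ch_g(\ov E'').
\end{equation}
It commutes with pull-backs, is additive for orthogonal sums of
sequences, and vanishes if $\ov\varepsilon$ splits orthogonally.

Complexes are bounded and lie in degrees $k\geq0$. A complex $A.$ is
\emph{split} if $A_k=F_k\oplus F_{k-1}$ with differential
$(a,b)\mapsto(b,0)$. It is \emph{orthogonally split} if moreover
$\ov A_k$ is the orthogonal sum $\ov F_k\oplus\ov F_{k-1}$; in that
case $\ch_g(\ov A.)=0$.

\section{Currents with conormal wave front set}
Let $M$ be a compact K\"ahler manifold and $S$ a closed complex
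submanifold. Let $\U(M)$ be the space of sums of $(p,p)$-currents
modulo ${\rm Im}\,\partial+{\rm Im}\,\db$, and put
$H(M)=\bigoplus_pH^{p,p}(M)$. Let $D(M,S)$ be the space of currents
whose wave front set is conormal to $S$.

We recall some facts from \cite[Section 8.2]{Hoe}. A sequence $u_\nu$
tends to $0$ in $D(M,S)$ if it does so weakly, smoothly off $S$, and in
the following sense in coordinates $(z,y)$ with $S=\{z=0\}$. For a
cut-off function $\varphi$, the Fourier transform of $\varphi u_\nu$,
times any power of the frequency, tends to $0$ uniformly on closed
cones avoiding the conormal directions. Smooth forms are sequentially
dense in $D(M,S)$, and pull-back by a map $f$ transversal to $S$
extends continuously to $D(M,S)$. Two base change rules follow by
continuity.

(a). The direct image to $M$ of a smooth form on $S$ lies in $D(M,S)$,
and its formation commutes with $f^*$.

(b). If $\pi:M\to S$ is a submersion and $\pi|_S={\rm Id}$, then
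$\pi_*$ on $D(M,S)$ commutes with every base change $S'\to S$. Indeed,
in coordinates with $\pi(z,y)=y$, the map $\pi_*$ restricts the Fourier
transform to the frequencies dual to $y$. Hence it sends $D(M,S)$
continuously to smooth forms.

\begin{lem}\label{hodge}
The kernel of $\ddc$ on $\U(M)$ is $H(M)$. A class in $\U(M)$ whose
$\ddc$ lies in $D(M,S)$ has a representative in $D(M,S)$, unique modulo
$\partial D(M,S)+\db D(M,S)$. In particular such a class can be pulled
back by maps transversal to $S$.
\end{lem}
\begin{proof}
Let $\mathsf H$ be the harmonic projector and $\mathsf G$ the Green
operator of
$\square=\partial\partial^*+\partial^*\partial=\db\,\db^*+\db^*\db$.
Expanding $u=\mathsf Hu+\square^2\mathsf G^2u$ with the K\"ahler
identities gives
\[
u=\mathsf Hu-\partial^*\db^*\mathsf G^2(\partial\db u)
+\partial(\partial^*\mathsf Gu)
+\db(\partial^*\partial\db^*\mathsf G^2u).
\]
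Since $\mathsf H$ kills ${\rm Im}\,\partial+{\rm Im}\,\db$, the first
assertion follows. All the operators here are pseudodifferential, so
they do not enlarge wave front sets \cite[Section 18.1]{Hoe}. Thus the
first two terms form the required representative. If $u\in D(M,S)$
represents $0$, these two terms vanish, which gives the uniqueness.
\end{proof}

\section{Graphs on the deformation to the normal cone}
\begin{defn}
An \emph{embedded bundle} $\ov\Xi=(i,\ov N,\ov\eta,\ov\xi.)$ consists
of a closed immersion $i:Y\to X$ of equivariant manifolds, a metric on
its normal bundle $N$, a hermitian bundle $\ov\eta$ on $Y$, and a
resolution $(\ov\xi.,v)$ of $i_*\eta$ by hermitian bundles. The metrics
are unrelated. For $Y=\emptyset$ this is just an exact complex.
\end{defn}

The normal bundle of $Y_g$ in $X_g$ is $N_g$. We write $r$ for its
rank, a locally constant function. If $f:X'\to X$ is transversal to
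$Y$, then $f^*\ov\Xi$ is an embedded bundle. Taking $g$-invariant
tangent vectors shows that $f_g$ is transversal to $Y_g$.

The basic example lives on the bundle of lines
$\pi:P=\PP(N\oplus\OO)\to Y$. Let $\ov Q$ be the tautological quotient
of $\ov N\oplus\ov\OO$. The image of $(0,1)$ in $Q$ vanishes
transversally along the zero section $s:Y\to P$, and $s^*\ov Q=\ov N$.
Contraction with it makes $\wedge^\bullet\ov Q^\vee\otimes\ov\eta$ a
resolution of $s_*\eta$. We write $\ov K=K(\ov\eta,\ov N)$ for this
\emph{Koszul resolution} and for the embedded bundle it defines. Over
$\PP(N)\subset P$ the vector $(0,1)$ has length one and spans an
orthogonal direct summand of $\ov Q$, so $\ov K$ is orthogonally split
there.

The fixed locus $P_g$ consists of $P_0=\PP(N_g\oplus\OO)$ and of
components contained in $\PP(N)$. From now on $\pi_*$ means restriction
to $P_0$ followed by direct image to $Y_g$. The next lemma is the
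equivariant form of \cite[Corollary 3.8]{BL}.

\begin{lem}\label{fibre}
The forms $\pi_*\ch_g(\ov K)$ and $\ch_g(\ov\eta)\Td_g^{-1}(\ov N)$
are equal.
\end{lem}
\begin{proof}
On $P_0$, the bundle $\ov Q_g$ is the tautological quotient and
$\ov Q_\bot=\pi^*\ov N_\bot$. By \eqref{BS} it suffices to show that
$\pi_*(c_r(\ov Q)\Td^{-1}(\ov Q))=\Td^{-1}(\ov N)$ when the action is
trivial. Use a frame of $N$ that is orthonormal to first order at
$y\in Y$. Along $\pi^{-1}(y)=\PP^r$, the curvature of $\ov Q$ is that
of the standard quotient bundle on $\PP^r$ plus the compression to $Q$
of $\Omega^N_y\oplus0$. So the left side is $\psi(\ov N)$ for a
$U(r)$-invariant power series $\psi$ depending only on $r$. In
cohomology $c_r(Q)$ is the class of the zero section, whence
$\psi(N)=\Td^{-1}(N)$. Taking for $N$ the sum of the $r$ hyperplane
bundles on $(\PP^n)^r$, for all $n$, gives $\psi=\Td^{-1}$.
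\end{proof}

Let $W$ be the blow-up of $X\times\PP^1$ along $Y\times\{\infty\}$,
with projections $p:W\to X$ and $\lambda:W\to\PP^1$. The divisor of
$\lambda$ is $X_0-P-\wt X$, where $X_0=X\times\{0\}$ and $\wt X$ is the
blow-up of $X$ along $Y$. The strict transform $j:Y\times\PP^1\to W$
misses $\wt X$. It meets $X_0$ and $P$ transversally, in $Y$ and
$s(Y)$.

The closure $W_0\subset W_g$ of $X_g\times\C$ is the same construction
for $Y_g\subset X_g$, and $p_*$ will mean restriction to $W_0$ followed
by direct image to $X_g$. Let $\alpha$ be a closed sum of smooth
$(q,q)$-forms on $W_0$. The Poincar\'e-Lelong formula gives
\begin{equation}\label{PL}
\ddc p_*(\log|\lambda|^2\alpha)=\alpha|_{X_g\times\{0\}}
-i_{g*}\pi_*\alpha-p_*(\alpha\wedge\delta_{\wt X\cap W_0}).
\end{equation}

Next we recall the local structure of a resolution. Near a point of
$Y$, choose equations $z=(z_1,\dots,z_m)$ of $Y$, with
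$m={\rm rk}\,N$, and a trivialization of $\eta$ with fibre $V$. The
Koszul complex of $z$ is then the minimal free resolution of $i_*\eta$.
By \cite[Theorem 20.2]{E}, locally and non-equivariantly,
\begin{equation}\label{local}
\xi.\cong(\wedge^\bullet(\C^m)^\vee\otimes V,\iota_z)\oplus A.
\qquad\text{with $A.$ split.}
\end{equation}
Off $Y$ only the second summand occurs. Hence the boundaries and cycles
$B_k\subset Z_k$ of $\xi.|_Y$ are subbundles, and
$Z_k/B_k\cong\wedge^kN^\vee\otimes\eta$. This is the usual isomorphism
for ${\rm Tor}_k(i_*\eta,\OO_Y)$, and it is independent of the choices.
Indeed, maps between resolutions are unique up to homotopy, and two
Koszul complexes are compared by the exterior powers of a matrix
relating their equations, tensored with a lift of the change of
trivialization. In particular the isomorphism is global, equivariant
and compatible with transversal pull-backs.

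\begin{thm}\label{graph}
The graph $\{(a,\lambda va):a\in\xi_k\}$ over $X\times\C$ extends to a
subbundle $\Gamma_k$ of $p^*(\xi_k\oplus\xi_{k-1})$ on $W$. Give
$\Gamma.$ the induced metric and the differential $w(a,b)=(b,0)$.

(i). The bundles $\wt\xi_k=\Gamma_k\otimes\OO(kX_0)$, with the
differential induced by $w$, form a resolution of $j_*\eta$. It
restricts to $\xi.$ on $X_0$ and equals $\Gamma.$ off $X_0$.

(ii). On $\wt X$ the complex $\ov\Gamma.$ is orthogonally split.

(iii). On $P$ there are exact sequences
\[
\varepsilon_k:\quad0\to\pi^*(B_k\oplus B_{k-1})\to\Gamma_k|_P\to
\wedge^kQ^\vee\otimes\eta\to0,
\]
which exhibit the resolution $K$ as the quotient of $\Gamma.|_P$ by a
split complex.
\end{thm}
\begin{proof}
A subbundle given on a dense open set has at most one extension. So we
may construct the extension locally, and it will be equivariant. We
treat the two summands of \eqref{local} separately.

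For $A_k=F_k\oplus F_{k-1}$ the graph is
\begin{equation}\label{splitgraph}
F_k\oplus(F_{k-1}\otimes\OO(-1)),
\end{equation}
where $\OO(-1)\subset\C^2$ is the line spanned by $(1,\lambda)$. This
is defined on all of $\PP^1$ and is a split complex for
$\lambda\neq0$. At $\lambda=\infty$ it is the sum of $F_k\subset A_k$
and $F_{k-1}\subset A_{k-1}$.

For the Koszul summand put $t=-1/\lambda$. By the definition of the
blow-up, $[z:t]$ is a holomorphic map to $\PP^m$ off $X_0$. Let $Q$ be
the pull-back of the tautological quotient; on $P$ it is the bundle
considered above. Let $\tau$ be the last coordinate of $\C^{m+1}$, and
identify $(a,b)$ with $a+\tau\wedge b$. Then
\[
\iota_{(z,t)}(a+\tau\wedge b)=\iota_za+tb-\tau\wedge\iota_zb.
\]
For $t\ne0$ the graph is therefore the kernel of $\iota_{(z,t)}$,
namely $\wedge^kQ^\vee\otimes V$, and this subbundle extends across
$t=0$. The map $w$ is contraction with the section $(0,1)$ of $Q$,
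which vanishes transversally along $\{z/t=0\}=j(Y\times\PP^1)$. At a
point of $\wt X$ the map to $\PP^m$ takes a value $[z':0]$, and the
kernel is $\ker\iota_{z'}\oplus\ker\iota_{z'}$.

Now add the two summands. We get (i) off $X_0$, while over $X\times\C$
the maps $a\mapsto\lambda^{-k}(a,\lambda va)$ identify $p^*\xi.$ with
$\wt\xi.$. On $\wt X$ we get $\Gamma_k=L_k\oplus L_{k-1}$ for the
subbundles $L_k=\Gamma_k\cap p^*\xi_k$, which proves (ii). On $P$ the
bundle $\Gamma_k$ lies between $B_k\oplus B_{k-1}$ and
$Z_k\oplus Z_{k-1}$, and its image in the quotient
$\wedge^k(N\oplus\OO)^\vee\otimes\eta$ is $\wedge^kQ^\vee\otimes\eta$.
This proves (iii).
\end{proof}

Up to isomorphism, $\wt\xi.$ is the complex ${\rm tr}_1(\xi.)$ of
\cite{BL} and \cite{T}. Let $\wt\Xi$ be the embedded bundle it defines
on $W$. We give $\eta$ and $\wt\xi_0=p^*\xi_0$ the pulled-back metrics;
the choice of the other metrics will not matter.

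\section{Construction of equivariant singular Bott-Chern classes}
We need one more deformation. Let $A.\subset\xi.$ be a split complex of
subbundles, and let $\ell$ be a section of $\OO_{\PP^1}(1)$ vanishing
only at $\infty$. On $X\times\PP^1$ put
\[
\xi^A.=(\xi.\oplus A.(1))/\{(a,a\otimes\ell):a\in A.\}.
\]
This is an extension of $\xi./A.$ by $A.(1)$, so it resolves the direct
image of $\eta$ from $Y\times\PP^1$. It restricts to $\xi.$ at $0$ and
to $(\xi./A.)\oplus A.$ at $\infty$.

\begin{defn}\label{adm}
A class $\Sigma$ of embedded bundles is \emph{admissible} if

(a). it contains all exact complexes, and it is stable under orthogonal
sums with them, under transversal pull-backs, and under passing from
$\ov\Xi$ to $\wt\Xi$ and to $K(\ov\eta,\ov N)$;

(b). it is stable under changes of metrics and under passing from
$\xi.$ to $\xi^A.$.
\end{defn}

Condition (a) is the condition (Hui) of \cite{T}. Condition (b) makes
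explicit the convention of \cite[Section 5]{T} that $\Sigma$ is big
enough for the families used in the anomaly formulas. Some such
condition is necessary, see Remark~\ref{needed}. The class of all
embedded bundles is admissible, as are the classes of bounded rank and
codimension in \cite[Proposition 6.4]{T}. We fix an admissible
$\Sigma$.

\begin{defn}\label{theory}
A \emph{theory} of equivariant singular Bott-Chern classes on $\Sigma$
gives a class $T(\ov\Xi)\in\U(X_g)$ for each $\ov\Xi\in\Sigma$, subject
to the following axioms.

(i). (Differential equation)
$\ddc T(\ov\Xi)=\ch_g(\ov\xi.)-i_{g*}(\ch_g(\ov\eta)\Td_g^{-1}(\ov N))$.

(ii). (Functoriality) $T(f^*\ov\Xi)=f_g^*T(\ov\Xi)$ for $f$ transversal
to $Y$.

(iii). (Normalization) $T(\ov\Xi\oplus\ov A.)=T(\ov\Xi)$ for $\ov A.$
orthogonally split, and $T$ vanishes on the zero complex over a point
(with $Y=\emptyset$).
\end{defn}

By (i) and Lemma~\ref{hodge}, $T(\ov\Xi)$ has a representative with
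wave front set conormal to $Y_g$, so (ii) makes sense. By (ii) and
(iii), $T$ vanishes on orthogonally split complexes. Thus $T(\ov K)$
restricts to zero on $\PP(N)_g$. In particular it is zero on the
components of $P_g$ outside $P_0$, and we regard it as a class on
$P_0$.

\begin{thm}\label{exist}
Give $\Gamma_k$ and $B_k$ the metrics induced by $\ov\xi.$, and give
$K$ the metric induced by $\ov\eta$ and $\ov N$. Then
\begin{equation}\label{T0}
T^0(\ov\Xi)=p_*\bigl(\log|\lambda|^2\,\ch_g(\ov\Gamma.)\bigr)
-i_{g*}\pi_*\sum_k(-1)^k\cht_g(\ov\varepsilon_k)
\end{equation}
defines a theory on the class of all embedded bundles.
\end{thm}
\begin{proof}
(i). By \eqref{PL} and Theorem~\ref{graph} (ii), the first term has
$\ddc$ equal to $\ch_g(\ov\xi.)-i_{g*}\pi_*\ch_g(\ov\Gamma.)$. By
\eqref{BC}, the sum in the second term has $\ddc$ equal to
$\ch_g(\ov K)-\ch_g(\ov\Gamma.)$. Hence
$\ddc T^0(\ov\Xi)=\ch_g(\ov\xi.)-i_{g*}\pi_*\ch_g(\ov K)$, and
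Lemma~\ref{fibre} concludes.

(ii). The sequences $\ov\varepsilon_k$ commute with transversal
pull-backs, so the second term does too, by rule (a) of Section 3. Let
$u$ be the first term, and let $u_R$ be obtained by integrating only
over $|\lambda|<R$. This is a smooth form, and it commutes with
pull-backs because graphs do. It remains to show that $u_R\to u$ in
$D(X_g,Y_g)$ as $R\to\infty$.

Off $Y_g$, the space $W_0$ is a product with $\PP^1$ and the
convergence is smooth. Near $Y_g$, take coordinates $(z,y)$ on $X_g$
with $Y_g=\{z=0\}$. The blow-up involves only $z$ and $\lambda$, so
derivatives in $y$ pass under $p_*$ onto the smooth form
$\ch_g(\ov\Gamma.)$. Since $\log|\lambda|^2$ is integrable on $W_0$,
every $y$-derivative of $\varphi\cdot(u-u_R)$ has measure coefficients
whose mass tends to $0$. If $\theta$ is the frequency dual to $y$, the
Fourier transform of $\varphi\cdot(u-u_R)$ times $(1+|\theta|)^n$
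therefore tends to $0$ uniformly, for every $n$. The conormal
directions are those with $\theta=0$, so this is the required
convergence.

(iii). Adding an orthogonally split $\ov A.$ to $\ov\xi.$ adds an
orthogonally split sequence to $\ov\varepsilon_k$, and it adds the
orthogonal summand \eqref{splitgraph} to $\ov\Gamma_k$. So
$\ch_g(\ov\Gamma.)$ changes by $\omega\sum(-1)^k\ch_g(\ov F_k)$, where
$\omega$ is the Fubini-Study form. The substitution
$\lambda\mapsto1/\lambda$ shows that
$\int_{\PP^1}\log|\lambda|^2\omega=0$, so $T^0$ is unchanged. Clearly
$T^0$ vanishes on the zero complex.
\end{proof}

\section{Classification of the theories}
A \emph{characteristic class} on $\Sigma$ assigns an element
$C(\eta,N)\in H(Y_g)$ to each pair $(\ov\eta,\ov N)$ occurring in
$\Sigma$, compatibly with all pull-backs $Y'\to Y$. It is automatically
independent of the metrics. Indeed, two choices of metrics can be
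interpolated on $Y\times\PP^1$, and the restrictions to $0$ and to
$\infty$ agree in cohomology.

For a theory $T$ put
\[
C_T(\eta,N)=\pi_*T(K(\ov\eta,\ov N)).
\]
This class is $\ddc$-closed by axiom (i) and Lemma~\ref{fibre}. It
commutes with pull-backs by axiom (ii) and rule (b) of Section 3. So
$C_T$ is a characteristic class.

\begin{thm}\label{class}
Any two theories $T$ and $T'$ on $\Sigma$ satisfy
\begin{equation}\label{diff}
T(\ov\Xi)-T'(\ov\Xi)=i_{g*}\bigl(C_T(\eta,N)-C_{T'}(\eta,N)\bigr).
\end{equation}
The map $T\mapsto C_T$ is a bijection from theories on $\Sigma$ to
characteristic classes on $\Sigma$.
\end{thm}
\begin{proof}
By axiom (i) and Lemma~\ref{hodge}, $\Delta=T-T'$ takes values in
$H(X_g)$. We claim that $\Delta(\ov\Xi)=\Delta(\ov\Xi')$ whenever
$\ov\Xi'\in\Sigma$ is obtained from $\ov\Xi$ by dividing $\xi.$ by a
split complex of subbundles $A.$, possibly zero, and changing the
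metrics arbitrarily. Choose metrics for the family $\xi^A.$ so that it
restricts to $\ov\Xi$ at $0$ and to $\ov\Xi'\oplus\ov A.$ at $\infty$,
with $\ov A.$ orthogonally split. The value of $\Delta$ on this family
is a cohomology class on $X_g\times\PP^1$, so its two restrictions
agree. The claim follows from axioms (ii) and (iii).

Now let $\alpha$ be a closed smooth form representing
$\Delta(\wt\Xi)$. By axiom (ii), Theorem~\ref{graph} and the claim, its
restrictions to the fixed loci of $X_0$, $\wt X$ and $P$ represent
$\Delta(\ov\Xi)$, $0$ and $\Delta(\ov K)$ respectively. The left side
of \eqref{PL} is zero in $\U(X_g)$. Hence
$\Delta(\ov\Xi)=i_{g*}\pi_*\Delta(\ov K)$, which is \eqref{diff}. In
particular $T\mapsto C_T$ is injective.

If $C$ is a characteristic class, then $T^0+i_{g*}C$ is a theory, by
Theorem~\ref{exist} and rule (a). Since $\pi\circ s={\rm Id}$, its
characteristic class is $C_{T^0}+C$. This gives surjectivity.
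\end{proof}

\begin{rem}\label{needed}
Injectivity can fail if condition (b) of Definition~\ref{adm} is
omitted. For $Y$ open in $X$, let $b$ be the second fundamental form of
the kernel of $\xi_0|_Y\to\eta$, and put
$\gamma={\rm tr}(b\wedge b^*)$. The embedded bundles with $Y$ open and
$\gamma$ closed satisfy condition (a). On this class, adding
$i_{g*}(\gamma|_{Y_g})$ to a theory gives a theory with the same values
on Koszul resolutions. Yet $\gamma$ has non-zero class for a non-split
extension $0\to\xi_1\to\xi_0\to\eta\to0$ on a curve $Y=X$ with trivial
action.
\end{rem}

\section{Uniqueness of the homogeneous theory}
\begin{defn}\label{homog}
A theory $T$ is \emph{homogeneous} if, for every Koszul resolution
$\ov K=K(\ov\eta,\ov N)$ in $\Sigma$, there is a class $e\in\U(P_0)$ of
bidegree $(r-1,r-1)$ with
\[
T(\ov K)\,\Td_g(\ov Q)=e\,\ch_g(\ov\eta).
\]
\end{defn}

In \cite[Definition 8.1]{T} the same condition is written after
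dividing by $\ch_g(\ov\eta)$. The form above remains meaningful when
$\ch_g(\ov\eta)$ is not invertible.

\begin{thm}\label{unique}
There is exactly one homogeneous theory $T^h$ on $\Sigma$. In
particular, there is exactly one way to attach a class in $\U(X_g)$ to
every embedded bundle so that the differential equation,
functoriality, normalization and homogeneity hold. These classes have
representatives with wave front set conormal to $Y_g$.
\end{thm}
\begin{proof}
The fibres of $P_0\to Y_g$ have dimension $r$, so $\pi_*$ kills classes
of bidegree $(r-1,r-1)$. A homogeneous theory therefore satisfies
$\pi_*(T(\ov K)\Td_g(\ov Q))=0$. Let $T$ and $T'$ be homogeneous, and
put $C=C_T-C_{T'}$. Applying \eqref{diff} to $\ov K$ gives
\[
0=\pi_*\bigl(s_{g*}C(\eta,N)\cdot\Td_g(Q)\bigr)=C(\eta,N)\Td_g(N).
\]
Since $\Td_g(N)$ is invertible, $C=0$, and so $T=T'$.

For the existence, note that axiom (i) and \eqref{BS} give, on $P_0$,
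\begin{equation}\label{euler}
\ddc\bigl(T^0(\ov K)\Td_g(\ov Q)\bigr)
=\bigl(c_r(\ov Q_g)-\delta_{Y_g}\bigr)\ch_g(\ov\eta).
\end{equation}
Let $e$ be the component of bidegree $(r-1,r-1)$ of
$T^0(K(\ov\OO,\ov N))\Td_g(\ov Q)$. By \eqref{euler} we have
$\ddc e=c_r(\ov Q_g)-\delta_{Y_g}$, and hence the class
\[
\kappa=e\,\Td_g^{-1}(\ov Q)\ch_g(\ov\eta)-T^0(\ov K)
\]
lies in $H(P_0)$. It commutes with base change in $Y$ and vanishes on
$\PP(N_g)$, because both of its terms do. So $C^h=\pi_*\kappa$ is a
characteristic class.

The class $\kappa-s_{g*}C^h$ is killed by $\pi_*$ and by restriction to
$\PP(N_g)$. By the projective bundle theorem it can be written as
$\sum_{k\le r}a_kc_1(\OO(1))^k$ with $a_k\in H(Y_g)$. The first
condition gives $a_r=0$, and the second then gives $a_k=0$ for $k<r$.
Thus $\kappa=s_{g*}C^h$, and the theory $T^h=T^0+i_{g*}C^h$ satisfies
$T^h(\ov K)\Td_g(\ov Q)=e\,\ch_g(\ov\eta)$. The assertion on wave front
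sets was noted after Definition~\ref{theory}.
\end{proof}

This completes the proof of the theorem stated in the introduction. We
now compare $T^h$ with Bismut's current, for projective
$\mu_n$-manifolds. Bismut defines $T_g(\xi.,h)\in D(X_g,Y_g)$ for
metrics $h$ on $\xi.$ satisfying his assumption (A), which says that
the isomorphisms $Z_k/B_k\cong\wedge^kN^\vee\otimes\eta$ are
isometries. Such metrics exist \cite[Proposition 3.5]{Bi}. We quote the
same properties of this current as \cite[Section 8]{T}, as identities
in $\U(X_g)$.

(B1). The class $-T_g$ satisfies axiom (i)
\cite[Theorem 6.7 and Remark 6.8]{Bi}. By its construction, it commutes
with transversal pull-backs, and tensoring the resolution with a
hermitian bundle $\ov E$ multiplies it by $\ch_g(\ov E)$.

(B2). Orthogonally split complexes contribute zero to $T_g$, and
$T_g(\xi.,h')-T_g(\xi.,h)=\cht_g(\xi.,h,h')$
\cite[Corollary 3.10 and Theorem 3.14]{KR}. Here $\cht_g(\xi.,h,h')$ is
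the Bott-Chern class whose $\ddc$ is $\ch_g(\xi.,h)-\ch_g(\xi.,h')$.

(B3). For the Koszul complex of an invariant section of $\ov E$ which
vanishes transversally, $T_g\cdot\Td_g(\ov E)$ is, up to sign, the
class of the Euler-Green current of $\ov E_g$. This class has bidegree
$({\rm rk}E_g-1,{\rm rk}E_g-1)$ \cite[Lemma 3.15]{KR}.

\begin{cor}[{\cite[Theorem 8.15]{T}}]\label{bismut}
If $\ov\Xi$ satisfies assumption (A), then
$T^h(\ov\Xi)=-T_g(\ov\xi.)$ in $\U(X_g)$.
\end{cor}
\begin{proof}
For arbitrary metrics $h$ on $\xi.$, choose $h'$ satisfying (A) and put
$T^B(\ov\Xi)=-T_g(\xi.,h')+\cht_g(\xi.,h,h')$. By (B1) and (B2) this is
independent of $h'$ and defines a theory. By (B3) for $\ov E=\ov Q$ and
the last part of (B1), it is homogeneous. Hence $T^B=T^h$.
\end{proof}

\section{The concentration formula}
Formula \eqref{T0} also yields \cite[Theorem 9.3]{T}, which is the case
$Y=X_g$ of the next statement. Consider the exact sequences
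\[
\ov\alpha_k:0\to\ov Z_k\to\ov\xi_k|_Y\to\ov B_{k-1}\to0,\qquad
\ov\beta_k:0\to\ov B_k\to\ov Z_k\to\wedge^k\ov N^\vee\otimes\ov\eta\to0.
\]

\begin{cor}
On every component of $X_g$ contained in $Y$,
\[
T^h(\ov\Xi)=-\sum_k(-1)^k
\bigl(\cht_g(\ov\alpha_k)+\cht_g(\ov\beta_k)\bigr).
\]
\end{cor}
\begin{proof}
Over such a component we have $r=0$, $W_0=Y_g\times\PP^1$ and
$P_0=Y_g$. On $Y\times\PP^1$ the map $(a,b)\mapsto(va,b)$ gives an
exact sequence
\[
0\to\ov Z_k\to j^*\ov\Gamma_k\to\ov B_{k-1}\otimes\ov{\OO(-1)}\to0,
\]
which is $\ov\alpha_k$ at $0$ and splits orthogonally at $\infty$.
Integrating \eqref{BC} for this sequence against $\log|\lambda|^2$, we
get $p_*(\log|\lambda|^2\ch_g(\ov\Gamma_k))=-\cht_g(\ov\alpha_k)$.
Along $s(Y)$, the sequence $\ov\varepsilon_k$ is the orthogonal sum of
$\ov\beta_k$ and the identity of $\ov B_{k-1}$. This proves the formula
for $T^0$.

For a Koszul resolution, $B_k=0$ and both $\ov\alpha_k$ and
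$\ov\beta_k$ reduce to isometries, so $T^0(\ov K)=0$ where $r=0$. There
$e=0$ as well, for degree reasons. Hence $C^h=0$ and $T^h=T^0$ on these
components.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFM}
P. Baum, W. Fulton and R. MacPherson, \emph{Riemann-Roch for singular
varieties}, Publ. Math. IHES \textbf{45} (1975), 101--145.

\bibitem{Bi}
J.-M. Bismut, \emph{Equivariant immersions and Quillen metrics},
J. Differential Geom. \textbf{41} (1995), 53--157.

\bibitem{BGS1}
J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Analytic torsion and
holomorphic determinant bundles I}, Comm. Math. Phys. \textbf{115}
(1988), 49--78.

\bibitem{BGS2}
J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Complex immersions and
Arakelov geometry}, in The Grothendieck Festschrift I, Birkh\"auser,
1990.

\bibitem{BGS3}
J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Bott-Chern currents and
complex immersions}, Duke Math. J. \textbf{60} (1990), 255--284.

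\bibitem{BFL}
J. I. Burgos Gil, G. Freixas i Montplet and R. Li\c{t}canu,
\emph{Generalized holomorphic analytic torsion}, J. Eur. Math. Soc.
\textbf{16} (2014), 463--535.

\bibitem{BL}
J. I. Burgos Gil and R. Li\c{t}canu, \emph{Singular Bott-Chern classes
and the arithmetic Grothendieck Riemann Roch theorem for closed
immersions}, Documenta Math. \textbf{15} (2010), 73--176.

\bibitem{CGL}
D. Cibotaru, V. Grandjean and H. B. Lawson, Jr., \emph{Double
transgressions and Bott-Chern duality}, arXiv:2003.14326.

\bibitem{E}
D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic
Geometry}, Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

\bibitem{Hoe}
L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I, III}, Grundlehren der mathematischen Wissenschaften
\textbf{256}, \textbf{274}, Springer, 1983, 1985.

\bibitem{KR}
K. K\"ohler and D. Roessler, \emph{A fixed point formula of Lefschetz
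type in Arakelov geometry I: statement and proof}, Invent. Math.
\textbf{145} (2001), 333--396.

\bibitem{T}
S. Tang, \emph{Uniqueness of equivariant singular Bott-Chern classes},
arXiv:1005.5025.
\end{thebibliography}

\end{document}
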